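\documentclass[aps,prd]{revtex4}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ud}{\mathrm{d}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Dynamical dark energy models -- structural stability criterion and complete list of stable phase portraits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Friedmann-Robertson-Walker models with an arbitrary equation of state $p=w(a)\rho$. No late time asymptotics is assumed, and deceleration may alternate with acceleration infinitely often. We find a necessary and sufficient condition for the phase portrait to be structurally stable under uniformly small changes of $w$. It involves the critical values of $w$, the values selected by a Maxwell equal area rule, and the upper and lower means of $w$. All stable portraits are classified by sequences of binary trees together with the late behavior of the Hubble function. The number of those with $2j+1$ static universes is found exactly and grows like $(2.483\ldots)^{j}$. Centers are compatible with stability, while the de Sitter and little rip futures are not. Stable models are dense among those in which $w$ has a limit. They are not dense in general, so the analogue of Peixoto's genericity theorem fails for dark energy models.
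\end{abstract}

\maketitle

\section{Introduction}

Observations of distant supernovae show that the expansion of the Universe accelerates \cite{Riess,Perlmutter}, but they leave much freedom in the equation of state of the dark energy responsible for it. Recent data favor a coefficient $w$ which varies in time \cite{DESI}. The forms in use range from a linear function of the scale factor \cite{CPL} to oscillating functions \cite{LinderOsc}. It is therefore natural to ask which qualitative pictures of the evolution are possible for a general $w(a)$, and which of them survive a small error in $w(a)$.

Szyd{\l}owski and Hrycyna \cite{SH} approached this question by treating the Friedmann-Robertson-Walker (FRW) universe as a particle in a potential $V(a)$. For a single transition to acceleration and $V\propto a^{m}$ at large $a$ they obtained three phase portraits, which end in a de Sitter state, in a big rip \cite{CKW}, or with a vanishing Hubble function. They regarded the first two as structurally stable and discarded all portraits with a center. Later work developed this view, appealing to Peixoto's theorem \cite{Peixoto} for the genericity of stable models \cite{Zoo,SK}. In these papers stability is tested against arbitrary perturbations of the vector field, most of which do not come from any equation of state. Kokarev \cite{Kokarev} considered particular physical perturbations in the linear approximation near $a=0$ and $a=\infty$. Centers do occur for simple equations of state \cite{AB}.

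On a compact surface a Hamiltonian flow is stable among Hamiltonian flows exactly when its critical points are nondegenerate and no orbit joins different saddles (\cite{MaWang}, Theorem 2.3.8). Flows of this kind are described by Reeb graphs, and have been counted on the disc \cite{Prishlyak}. Yokoyama \cite{Yokoyama} gave a complete invariant on unbounded surfaces for finitely many critical points. Our trees are a version of these graphs. Hamiltonian stability in the plane has been studied in the Whitney topology \cite{JN}, where perturbations may be required to decay arbitrarily fast at infinity, and nondensity of stable systems is known for general vector fields on open manifolds \cite{PP}. These results do not decide the cosmological problem. An error in $w$ need not decay, so its effect on the potential accumulates without bound. Moreover there may be infinitely many critical points.

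In this paper we solve the stability problem for every continuously differentiable $w(a)$ with a decelerating beginning. In section~\ref{sec:2} we define the models and formulate three conditions on $w$. In sections~\ref{sec:3} and~\ref{sec:4} we construct a complete invariant of the portraits (Theorem~\ref{th:1}). Section~\ref{sec:5} contains the main result: the three conditions are necessary and sufficient for structural stability (Theorem~\ref{th:2}). In section~\ref{sec:6} we show that stable models are not dense (Theorem~\ref{th:3}), list and count all stable portraits (Theorem~\ref{th:4}), and determine when the three portraits of \cite{SH} suffice.

\section{The FRW models with a general equation of state as dynamical systems}
\label{sec:2}

We put $8\pi G=1$ and $N=\ln a$, and a prime denotes $\ud/\ud N$. A \emph{model} is a function $w\in C^{1}(\mathbf{R})$ of $N$, the ratio of total pressure to total energy density, such that
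\begin{equation}
\liminf_{N\to-\infty} w>-\tfrac13 .
\end{equation}
This covers an early dust or radiation era. The conservation law $\rho'=-3(1+w)\rho$ determines $\rho>0$ up to a constant factor, which only rescales time. Define
\begin{equation}
W=\frac{\rho a^{2}}{3}=e^{2U},\qquad H=\sqrt{\rho/3}=e^{U-N},\qquad U'=-\frac{1+3w}{2}.
\end{equation}
Thus $H$ is the Hubble function of the flat universe, and $W\to\infty$ as $a\to0$. As in \cite{SH}, the dynamics on the half-plane $a>0$ is
\begin{equation}
\dot a=y,\qquad \dot y=-\frac{\ud V}{\ud a},\qquad V=-\frac{W}{2}.
\label{eq:sys}
\end{equation}
The curvature constant $K=W-y^{2}$ is a first integral, and $u=\dot a/a$ satisfies
\begin{equation}
u^{2}=H^{2}-K/a^{2}.
\label{eq:u}
\end{equation}
The equilibria (static universes) lie on $y=0$ at the critical points of $U$. Nondegenerate minima of $U$ are saddles and nondegenerate maxima are centers.

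By (\ref{eq:u}), on every end of an orbit along which $a\to\infty$ the limit points of $|u|$ fill the same interval
\begin{equation}
I=\Big[\liminf_{N\to\infty}H,\ \limsup_{N\to\infty}H\Big]\subset[0,\infty].
\end{equation}
This interval locates the attractor on the circle at infinity. Its type, up to increasing homeomorphisms of $[0,\infty]$, will be called the \emph{fate}. The three portraits of \cite{SH} differ precisely in their fates, which are $\{0\}$, a finite positive point, and $\{\infty\}$.

Two models are \emph{topologically equivalent} if a homeomorphism of the half-plane maps orbits onto orbits and preserves the direction of time. They are \emph{equivalent} if, in addition, it preserves the ends with $a\to0$ and those with $a\to\infty$, and the fates agree. A model is \emph{structurally stable} if it is equivalent to every model $\tilde w$ for which
\begin{equation}
\sup|\tilde w-w|+\sup|\tilde w'-w'|
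\label{eq:norm}
\end{equation}
is small enough. The simplest perturbation is the \emph{tilt} $U\to U-\mu N$, that is, the shift $w\to w+2\mu/3$.

A \emph{bridge of slope $\mu$} is an interval $[N_{1},N_{2}]$, $N_{1}<N_{2}$, on which the graph of $U$ lies on or above a line of slope $\mu$ tangent to it at both ends. With $w_{*}=-(1+2\mu)/3$ this reads
\begin{equation}
w(N_{1})=w(N_{2})=w_{*},\qquad \int_{N_{1}}^{N_{2}}(w-w_{*})\,\ud N=0,\qquad
\int_{N_{1}}^{N}(w-w_{*})\,\ud N\le0\quad(N_{1}\le N\le N_{2}).
\end{equation}
This is the equal area rule, so we call $w_{*}$ a \emph{Maxwell value} of $w$. Finally, let $\bar w_{-}$ and $\bar w_{+}$ be the lower and upper limits of $N^{-1}\int_{0}^{N}w\,\ud N$ as $N\to\infty$. They may be infinite. The three conditions are:
\begin{itemize}
\item[(C1)] $\inf\big(|w+\frac13|+|w'|\big)>0$;
\item[(C2)] $-\frac13$ is not in the closure of the set of Maxwell values;
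\item[(C3)] $\bar w_{-}\ne-1$ and $\bar w_{+}\ne-1$.
\end{itemize}

Under (C1), for every sufficiently small $c>0$ we have $|U''|\ge c$ wherever $|U'|\le c$, and $U'<-c$ near $N=-\infty$. The set $\{|U'|\le c\}$ is then a locally finite union of disjoint intervals of length at most $2$. On each of them $U'$ either increases from $-c$ to $c$ (a \emph{valley}) or decreases from $c$ to $-c$ (a \emph{crest}). Each contains exactly one critical point. If there are finitely many critical points, then $|U'|>c$ for large $N$.

Since $(\ln H)'=-\frac32(1+w)$, condition (C3) leaves three possibilities:
\begin{equation}
I=\{0\}\ \text{ if }\ \bar w_{-}>-1,\qquad
I=\{\infty\}\ \text{ if }\ \bar w_{+}<-1,\qquad
I=[0,\infty]\ \text{ if }\ \bar w_{-}<-1<\bar w_{+}.
\label{eq:fates}
\end{equation}
In the second case $H$ grows at least like a power of $a$. Then $\int^{\infty}\ud N/|u|$ converges, and every universe which expands without bound ends in a big rip.

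\section{The general properties of the phase portraits}
\label{sec:3}

We call a model \emph{simple} if all critical points of $U$ are nondegenerate, there is no bridge of slope zero, and as $N\to\infty$ either $U\to\infty$ (type $+$) or $\liminf U=-\infty$ (type $-$). In type $+$ some closed universes expand without bound, and in type $-$ none does.

Let $n$ be a saddle of a simple model, and consider the two components of $\{W>W(n)\}$ adjacent to $n$. If such a component is bounded, its other endpoint is not critical, since otherwise it would give a bridge of slope zero. It therefore carries a homoclinic loop of $n$, and we call it a \emph{well} (of $V$). If the component is a half-line, it carries two separatrices which reach $a=0$ or $a=\infty$. We call $n$ a \emph{left record} if the left component is a half-line, and a \emph{right record} if the right one is. Below, ``lower'' always refers to the value of $W$.

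To each well we assign a finite rooted binary tree. A well without saddles contains one center, and its tree is a single leaf. Otherwise the lowest saddle in the well is unique, because two of them would give a bridge of slope zero. It has a well on each side, and these two wells contain all the remaining critical points of the original one. We attach their trees to a common root, \emph{without ordering them}. A tree with $j$ leaves describes $j$ centers and $j-1$ saddles.

In type $+$ the unique global minimum $n_{*}$ of $W$ is the only saddle which is both a left and a right record. It is preceded by finitely many left records, each with a well on its right. It is followed by finitely or infinitely many right records, each with a well on its left. In type $-$ there are only left records, finitely or infinitely many, each with a well on its right.

Every other critical point lies in one of these wells. Indeed, the first minimum of $W$ is a left record, and after leaving the well of a left record $W$ decreases until it reaches the next left record, if there is one. The same holds for right records with the direction reversed. Listing the trees of these wells in the order of increasing $a$ we obtain the \emph{code}
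\begin{equation}
(L_{1},\dots,L_{l}\,;\,R_{1},R_{2},\dots)\quad\text{in type }+,\qquad\qquad (L_{1},L_{2},\dots)\quad\text{in type }-.
\label{eq:code}
\end{equation}
The lists may be empty. The three portraits of \cite{SH} all have the empty code of type $+$.

The code is an invariant of equivalence. An equivalence preserves saddles, centers and loops. It preserves left and right records, since these are recognized by the ends of their separatrices, and hence it preserves the type. A left record $n\neq n_{*}$ forms with its two unbounded separatrices a curve which divides the half-plane. The earlier left records are exactly those on the side not containing the loop of $n$. So the order of left records is preserved, and likewise that of right records. Finally, the tree of a well is determined by the nesting of the discs bounded by loops.

\section{The universe as a particle in a deformed potential}
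\label{sec:4}

We now show that the code and the fate determine the portrait. It is convenient to admit any continuous positive $W(N)$ which is strictly monotone between isolated extrema. Its portrait consists of the equilibria at the extrema and of the components of the level sets of $K$ with equilibria removed, oriented by $\sigma=\mathrm{sgn}\,y$. In the coordinates $(N,K,\sigma)$ the phase plane is two copies of the region $K\le W(N)$ glued along the graph of $W$. Three deformations of $W$ preserve the portrait, including the ends at $a=0$ and $a=\infty$.

(a) Replace $W$ by $W\circ\phi^{-1}$, where $\phi$ is an increasing homeomorphism of $\mathbf{R}$. The portraits are related by $(N,y)\mapsto(\phi(N),y)$.

(b) Let $K_{0}\ge0$, let $C$ be a component of $\{W>K_{0}\}$, and let $\theta$ be an increasing homeomorphism of $[K_{0},\infty)$. Replace $W$ by $\theta\circ W$ on $C$. We map $(N,K,\sigma)$ to $(N,\theta(K),\sigma)$ if $N\in C$ and $K\ge K_{0}$, and keep these coordinates otherwise.

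(c) Let $(\alpha,\beta)$ be a well with $W=K_{0}$ at its ends. Replace $W(N)$ by $W(\alpha+\beta-N)$ on it. Outside the disc bounded by the loop we keep $(N,K,\sigma)$. Inside, choose $K_{1}>K_{0}$ below all extreme values of $W$ in the well, and for $K\ge K_{1}$ use the rotation $(N,y)\mapsto(\alpha+\beta-N,-y)$.

It remains to define the map (c) for $K_{0}\le K\le K_{1}$. There the level set is a closed curve over an interval with midpoint $m(K)$ and half-length $\ell(K)$. In both portraits we parameterize it by
\begin{equation}
N=m(K)-\ell(K)\cos\vartheta,\qquad \sigma=\mathrm{sgn}\sin\vartheta,
\end{equation}
and we map $\vartheta$ to $\vartheta+\pi(K-K_{0})/(K_{1}-K_{0})$. This agrees with the two previous maps at $K_{0}$ and $K_{1}$, and it preserves the direction of time.

Let two simple models $W$ and $\tilde W$ have the same code. Applying (c) from the outer wells inwards, we arrange that corresponding trees also have the same left-right order of branches.

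Next we match the values at the records. In type $-$ these decrease, and they tend to zero if there are infinitely many, so one move (b) with $K_{0}=0$ suffices. In type $+$ we first match the global minima in this way, and then use (b) on each of the two half-lines adjacent to $n_{*}$. This is possible because the values at the right records increase, and tend to infinity if there are infinitely many.

In each well we then use (b) to match the value at the lowest saddle, or at the only center, and pass to the two smaller wells. The wells of the records are disjoint and locally finite, and each needs finitely many moves. So all these moves together define a homeomorphism. The two functions now have the same sequence of extreme values, and the same limits on their unbounded monotone pieces. Hence they differ by a move (a). If the fates agree, the models are equivalent.

\medskip
\noindent\emph{The circle at infinity.} The portraits of \cite{SH} are drawn on the closed Poincar\'e half-disc. Its boundary consists of the diameter ($a\to0$, $y$ finite), the arc ($a\to\infty$, $u$ finite) and two corners ($y\to\pm\infty$, $|u|\to\infty$). Suppose that the code is finite, both models satisfy (C1), and $I$ is a point. We show that the equivalence can be chosen to extend to the boundary. A tilde marks the image of a point.

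Take every $\theta$ above equal to the identity for large arguments. Outside a compact set the equivalence is then $(N,K,\sigma)\mapsto(\phi(N),\tilde K,\sigma)$, with $\tilde K=K$ when $K\le0$ or $K$ is large. The differences $\tilde K-K$ and $\tilde W\circ\phi-W$ are bounded, and the latter vanishes where $W$ is large. Hence $\tilde y^{2}-y^{2}$ is bounded, and $\tilde y=y$ near each point of the diameter. This settles all sequences with bounded $a$. For $a\to\infty$ there are three cases.

If $H\to H_{\infty}\in(0,\infty)$, then $\tilde a/a\to H_{\infty}/\tilde H_{\infty}$. The map extends and multiplies $u$ on the arc by a positive constant.

If $H\to0$, we modify the map on the orbits with $K\le0$, which lie over the whole $N$ axis. We replace $\phi(N)$ by $(1-s)\phi(N)+sN$, where $s=\min(1,-K)$. For $K\le-1$ we get $\tilde u^{2}-u^{2}=\tilde H^{2}-H^{2}\to0$. For $K\ge-1$ both $u$ and $\tilde u$ tend to zero. Thus the arc is fixed pointwise. Sequences with bounded $a$ and $K\le0$ which approach the boundary tend to a corner, and so do their images.

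If $H\to\infty$, then $U'>c$ for large $N$. For $K$ above a large value $K_{*}$ consider the orbit which bounces at a large $N=N_{K}$. Along it
\begin{equation}
(u^{2})'=2U'H^{2}-2u^{2}.
\end{equation}
Choose a continuous $M(K)>0$ tending to infinity such that $M(K)^{2}<cH^{2}$ for $N\ge N_{K}$ in both models. Then $|u|$ increases strictly from $0$ to $M(K)$ and never returns below this value. We map the orbit to the one with the same $K$ by matching $u$ while $|u|\le M(K)$, and by a translation in $N$ afterwards. We use this map for $K\ge K_{*}+1$, and interpolate linearly in $N$ between it and $\phi$ for $K_{*}\le K\le K_{*}+1$.

Now let $a\to\infty$ along a sequence. If $K$ is bounded above, both $|u|$ and $|\tilde u|$ tend to infinity. If $K\to\infty$, then either $\tilde u=u$ or both $|u|$ and $|\tilde u|$ are at least $M(K)$. Again the arc is fixed pointwise.

In each case the extension is a continuous bijection of a compact space, hence a homeomorphism. We have proved the following.

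\begin{theorem}
\label{th:1}
Two simple models are equivalent if and only if they have the same code and the same fate. If moreover they satisfy (C1), the code is finite and $H$ has a limit in $[0,\infty]$, then the equivalence can be chosen to extend to a homeomorphism of the closed Poincar\'e half-disc.
\end{theorem}

\section{Structural stability of the models with dynamical dark energy}
\label{sec:5}

\noindent\emph{Sufficiency.} Assume (C1) and (C2), and take $c$ so small that no bridge has slope in $(-c,c)$. A \emph{block} is an interval $[A,B]$ from the left end of a valley to the right end of the same or a later valley. The main step is to control all blocks at once, however long they are.

Let $|\mu|<c$. The function $U-\mu N$ has negative derivative at $A$ and positive derivative at $B$. So its minimum on the block is attained at an interior point, which lies in a valley. This point $n(\mu)$ is unique, since two such points would form a bridge of slope $\mu$. By uniqueness and compactness $n(\mu)$ is continuous. It therefore stays in one valley $J$ for all $|\mu|<c$. We call $J$ the \emph{lowest valley} of the block. By definition
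\begin{equation}
U(N)\ge U(n(\mu))+\mu\,(N-n(\mu)),\qquad N\in[A,B].
\label{eq:support}
\end{equation}
Letting $\mu\to c$ for $N$ to the right of $J$, and $\mu\to-c$ for $N$ to the left, we obtain
\begin{equation}
U(N)\ge\min_{[A,B]}U+c\,\mathrm{dist}(N,J),\qquad N\in[A,B].
\label{eq:cone}
\end{equation}

A perturbation small in the sense of (\ref{eq:norm}) has the form $\tilde U=U+\delta$, with $|\delta'|,|\delta''|\le\varepsilon<c/2$. Then $\tilde U$ has exactly one critical point in each valley and each crest of $U$, and no others. These points are nondegenerate and of the same kind as for $U$.

Fix a block. If $N>n(2\varepsilon)$, inequality (\ref{eq:support}) gives
\begin{equation}
\tilde U(N)-\tilde U(n(2\varepsilon))\ge(2\varepsilon-\varepsilon)\,(N-n(2\varepsilon))>0 .
\end{equation}
In the same way $\tilde U(N)>\tilde U(n(-2\varepsilon))$ if $N<n(-2\varepsilon)$. Hence $\tilde U$ attains its minimum on the block only in $J$, and at a single point because it is strictly convex there. Thus \emph{in every block the lowest saddle of $\tilde U$ is unique and lies in the same valley as that of $U$}. In particular $\tilde U$ has no bridge of slope zero, since both ends of such a bridge would be lowest in the block spanned by their valleys.

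Next we find the type. If there are finitely many valleys, then for large $N$ either $U'>c$ throughout or $U'<-c$ throughout, and $\tilde U$ has the same type as $U$. Otherwise let $J_{k}$ be the lowest valley of the block from the first to the $k$th valley. Either $J_{k+1}=J_{k}$, or $J_{k+1}$ is the $(k+1)$th valley. If $J_{k}$ is eventually constant, (\ref{eq:cone}) gives $U\ge cN-\mathrm{const}$ for large $N$, so both $U$ and $\tilde U$ are of type $+$. If not, (\ref{eq:cone}) at $N=A$ gives $U(n_{k})\le-cn_{k}+\mathrm{const}$, where $n_{k}\to\infty$ are the saddles in $J_{k}$. Then both are of type $-$.

So $U$ and $\tilde U$ are simple and of the same type. The code depends only on the type and on which saddle is lowest in each block. Indeed, the $i$th saddle is a left record if it is lowest among the first $i$. In type $+$ it is a right record if it is lowest in every block which begins with it. The trees are obtained by splitting repeatedly at lowest saddles. Hence the codes agree, and by section~\ref{sec:4} the models are topologically equivalent by a map which preserves the ends.

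If (C3) holds as well, a small perturbation does not change the signs of $\bar w_{\pm}+1$. By (\ref{eq:fates}) the fates agree, and the models are equivalent.

\medskip
\noindent\emph{Necessity.} Whenever a condition fails we exhibit, arbitrarily close to $w$, two models which are not equivalent to each other.

Suppose that (C1) fails. Choose $N_{0}$ with $|U'(N_{0})|+|U''(N_{0})|$ as small as we please. Let $\chi$ be a fixed smooth function of compact support, equal to $1$ near $0$. Subtract from $U$ the function
\begin{equation}
\chi(N-N_{0})\Big[U'(N_{0})(N-N_{0})+\tfrac12U''(N_{0})(N-N_{0})^{2}\Big],
\end{equation}
which is small in $C^{2}$. The result $U_{1}$ has $U_{1}'=U_{1}''=0$ at $N_{0}$. Therefore $\chi((N-N_{0})/s)\,[U_{1}(N)-U_{1}(N_{0})]$ tends to zero in $C^{2}$ as $s\to0$. Subtracting it too, we get a model with a whole interval of equilibria. On the other hand, by Sard's theorem the $C^{1}$ function $U'$ has arbitrarily small regular values $\mu$. The corresponding tilts have only isolated equilibria. These two models are not topologically equivalent.

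Suppose that (C1) holds and (C2) fails. Then there are bridges of arbitrarily small slope $\mu$. The tilt $U-\mu N$ has nondegenerate critical points and a bridge of slope zero. The left end of the bridge and the next point at the same height are saddles, and an orbit joins them.

On the other hand, for $|\mu|<c$ let $m_{i}(\mu)$ be the minimum of $U-\mu N$ in the $i$th valley, attained at $n_{i}(\mu)$. Then
\begin{equation}
\frac{\ud}{\ud\mu}(m_{i}-m_{j})=n_{j}(\mu)-n_{i}(\mu)\ne0\qquad(i\ne j).
\label{eq:mono}
\end{equation}
So for all but countably many $\mu$ the saddles have different heights, and no orbit joins different equilibria. Again we have two models which are not topologically equivalent.

Suppose that (C3) fails. If $\bar w_{-}=-1$, a small positive shift of $w$ gives $I=\{0\}$, and a small negative shift gives $\infty\in I$. If $\bar w_{+}=-1$, a small negative shift gives $I=\{\infty\}$, and a small positive shift gives $0\in I$. In both cases the fates differ. This completes the proof of our main result.

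\begin{theorem}
\label{th:2}
A model is structurally stable if and only if it satisfies (C1), (C2) and (C3). It is stable with respect to topological equivalence alone if and only if it satisfies (C1) and (C2). Stable models are simple, and so are classified by Theorem~\ref{th:1}.
\end{theorem}

If (C1) holds and there are finitely many static universes, (C2) only requires that no orbit joins different saddles. Indeed, a bridge of small slope has its ends in two different valleys. With finitely many valleys, a sequence of bridges with slopes tending to zero has a subsequence converging to a bridge of slope zero.

A de Sitter future has $\bar w_{\pm}=-1$. A little rip \cite{FLS}, in which $H\to\infty$ in infinite time, has $\bar w_{+}=-1$. Both are therefore unstable. They become stable, given (C1) and (C2), if we admit only perturbations with $\int^{\infty}|\tilde w-w|\,\ud N<\infty$, because then $\tilde H/H$ has a positive limit.

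\section{Generic scenarios of cosmological dynamics with dark energy}
\label{sec:6}

\noindent\emph{Are stable models typical?} They form an open set by definition. Suppose that $w$ has a limit as $N\to\infty$, or that it eventually stays away from $-1/3$. After an arbitrarily small shift the second alternative holds. The critical points of all small tilts then lie in one compact interval, and by Sard's theorem a small tilt satisfies (C1). Nearby tilts also satisfy it. Among them, (\ref{eq:mono}) shows that only countably many violate (C2), and at most two violate (C3). So $w$ is a limit of stable models.

In general this is false. Let $0<\eta\le1/9$, and take any model with
\begin{equation}
w=-\tfrac13+\eta\,\big(2\cos N+\sin\sqrt N\,\big)\qquad\text{for }N\ge1 .
\label{eq:bad}
\end{equation}
Suppose that a model $\tilde w$ with $\sup|\tilde w-w|<\eta/2$ satisfies (C1) and (C2). For $N\ge1$ we have $|\tilde U'|\le1$. Also $\tilde w+1/3$ is positive at even and negative at odd multiples of $\pi$. So every interval of length $3\pi$ in $N\ge1$ contains a minimum of $\tilde U$.

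The mean of $\sin\sqrt N$ over $[k^{2}\pi^{2},(k+1)^{2}\pi^{2}]$ is $(-1)^{k}2/\pi$, and $2/\pi>1/2$. Hence on these intervals $\tilde U$ alternately rises and falls by amounts tending to infinity. Consequently there are arbitrarily long intervals $[\alpha,\beta]$, with $\alpha$ large, on which $\tilde U\ge\tilde U(\alpha)=\tilde U(\beta)$.

Enlarge such an interval by at most $3\pi+2$ on each side to obtain a block $[A,B]$ of $\tilde U$. Then $\tilde U(A)$ and $\tilde U(B)$ exceed the minimum on the block by at most $2(3\pi+2)$. Inequality (\ref{eq:cone}) at $A$ and at $B$ gives $c\,(B-A-2)\le4(3\pi+2)$. This is impossible for arbitrarily long intervals.

\begin{theorem}
\label{th:3}
Every model in which $w$ has a limit as $a\to\infty$, or eventually stays away from $-1/3$, is a limit of structurally stable models. But no model within uniform distance $\eta/2$ of (\ref{eq:bad}) is stable, even with respect to topological equivalence. Thus structurally stable models are not dense.
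\end{theorem}

\medskip
\noindent\emph{The list of stable portraits.} We show that every code (\ref{eq:code}) occurs for a stable model. Order the branches of its trees in any way, and place the saddles at $N=1,2,\dots$. Define the parent of a record to be the neighboring lower record, if there is one. Define the parent of the lowest saddle of a well to be the saddle to which that well is attached. (This is the Cartesian tree of the saddles \cite{Vuillemin}.)

Choose heights with $h_{i}=h_{p}+|i-p|$ whenever $p$ is the parent of $i$. Every set of consecutive saddles contains one, $i$, which is an ancestor of all the others, $j$. By the triangle inequality
\begin{equation}
h_{j}\ge h_{i}+|j-i| .
\label{eq:heights}
\end{equation}
Put $U=h_{i}+(N-i)^{2}$ for $|N-i|\le1/4$. Join consecutive pieces smoothly so that between them $|U'|\ge1/2$, except on one interval where $U''\le-1$. To the left of the first piece take $U'\le-1/2$, with $w=0$ at early times.

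If the code is finite and of type $+$, continue after the last piece with $U'\ge1/2$. We may arrange that eventually
\begin{equation}
w=-\tfrac23,\qquad w=-\tfrac53,\qquad\text{or}\qquad w=-1-\tfrac13\sin\ln N .
\end{equation}
The last choice has $\bar w_{\pm}=-1\pm\sqrt2/6$, so these give the three fates in (\ref{eq:fates}). If the code is finite and of type $-$, add one more crest and continue with $U'\le-1/2$, ending with $w=0$. The empty code of type $-$ is realized by dust. For a finite code of type $-$ the only possible fate is $\{0\}$, since $U$ eventually decreases.

The model so constructed has the required code and satisfies (C1). For $|\mu|<1/2$ the minimum of $U-\mu N$ near $i$ is $h_{i}-\mu i-\mu^{2}/4$. By (\ref{eq:heights}) the lowest of these is unique in each block, so (C2) holds. For an infinite code we secure (C3) by multiplying $U$ by a positive constant, avoiding at most two values. This affects neither the code nor (C1) and (C2).

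It remains to count the finite codes. The generating function of unordered rooted binary trees, counted by leaves, is the Wedderburn-Etherington series
\begin{equation}
Z(x)=x+\tfrac12\big[Z(x)^{2}+Z(x^{2})\big]=x+x^{2}+x^{3}+2x^{4}+3x^{5}+6x^{6}+\cdots .
\end{equation}
Its radius of convergence is $r=0.4026\ldots$, and $Z(r)=1$ \cite{Otter}. A code of type $-$ is one sequence of trees, and if it has $j$ leaves in total it describes $2j$ static universes. A code of type $+$ is a pair of sequences, and with $j$ leaves it describes $2j+1$ static universes. Their numbers $q_{j}$ and $p_{j}$ are therefore given by
\begin{equation}
\sum_{j\ge0}q_{j}x^{j}=\frac{1}{1-Z(x)},\qquad
\sum_{j\ge0}p_{j}x^{j}=\frac{1}{(1-Z(x))^{2}}=\frac{1}{1-2x-Z(x^{2})}.
\label{eq:gf}
\end{equation}
The last denominator is analytic for $|x|<\sqrt r$. Since $2x+Z(x^{2})$ has nonnegative coefficients and a linear term, the only zero of this denominator in $|x|\le r$ is a simple one at $r$. Hence $p_{j}\sim\mathrm{const}\cdot r^{-j}$.

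\begin{theorem}
\label{th:4}
Every code occurs for a structurally stable model, so there is a continuum of inequivalent stable portraits. Exactly $q_{j}$ of them have $2j$ static universes and exactly $3p_{j}$ have $2j+1$, with $q_{j}$ and $p_{j}$ given by (\ref{eq:gf}). Of the latter, $p_{j}$ end in a big rip, $p_{j}$ have $H\to0$, and in $p_{j}$ the function $H$ oscillates between $0$ and $\infty$.
\end{theorem}

The first values are as follows.
\begin{center}
\begin{tabular}{l|cccccccccccc}
static universes & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11\\ \hline
stable portraits & \ 1\ & \ 3\ & \ 1\ & \ 6\ & \ 2\ & \ 15\ & \ 4\ & \ 36\ & \ 9\ & \ 90\ & \ 20\ & \ 222
\end{tabular}
\end{center}
For one static universe there are three stable portraits, but they are not the three of \cite{SH}. The de Sitter portrait is replaced by the one with oscillating $H$.

\medskip
\noindent\emph{Dust and dark energy.} Let $\rho=\rho_{m,0}a^{-3}+\rho_{x}$ and $p=w_{x}\rho_{x}$, with $w_{x}$ bounded and $\sup w_{x}<-1/3$. Put $g=-(1+3w_{x})\rho_{x}a^{3}$. Then
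\begin{equation}
3aW'=g-\rho_{m,0},\qquad \frac{g'}{g}=\frac{3\,[\,w_{x}'-w_{x}(1+3w_{x})\,]}{1+3w_{x}},
\label{eq:g}
\end{equation}
and $g$ runs from $0$ at $a=0$ to infinity at $a=\infty$. Suppose that
\begin{equation}
w_{x}'<w_{x}(1+3w_{x})\qquad\text{for all }N .
\label{eq:sharp}
\end{equation}
Then $g'>0$, and for every dust density there is exactly one static universe, a saddle. If also $H$ has a limit, Theorem~\ref{th:1} gives one of the three portraits of \cite{SH}. The bound is sharp. If the opposite strict inequality holds at some point, $g$ is not monotone, and an interval of dust densities gives at least three static universes.

No bound on $w_{x}$ alone can replace (\ref{eq:sharp}). Take a constant $w_{x}=w_{c}<-1/3$, and let $N_{0}$ be the minimum of the corresponding function $W_{0}$. For any finite code of type $+$ choose a smooth function $G(x)$ with this code, with nondegenerate critical points and distinct critical values, and equal to $x^{2}$ for $|x|\ge1$. Put
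\begin{equation}
W=W_{0}+\tfrac12W_{0}''(N_{0})\,\varepsilon^{2}\,[G(x)-x^{2}],\qquad x=(N-N_{0})/\varepsilon .
\end{equation}
On $|x|\le1$ the function $2[W-W_{0}(N_{0})]/[\varepsilon^{2}W_{0}''(N_{0})]$ tends to $G$ in $C^{2}$ as $\varepsilon\to0$. So for small $\varepsilon$ the model has the given code. At the same time $W-W_{0}=O(\varepsilon)$ in $C^{1}$, whence $\rho_{x}>0$ and $w_{x}=w_{c}+O(\varepsilon)$ at fixed dust density. Thus every finite code of type $+$ occurs with $w_{x}$ uniformly as close as we like to $w_{c}$. These models are stable if $w_{c}\ne-1$.

Finally take $w_{x}=w_{0}+w_{a}(1-a)$ \cite{CPL} for all $a$, with $w_{a}<0$ as favored in \cite{DESI}. The first equation in (\ref{eq:g}) still holds, with
\begin{equation}
g\propto(\beta-\gamma a)\,a^{\beta+1}e^{-\gamma a},\qquad \beta=-1-3(w_{0}+w_{a}),\qquad \gamma=-3w_{a}>0 .
\end{equation}
Suppose that the universe accelerates at some epoch, so that $g>\rho_{m,0}$ there and $\beta>0$. On $0<a<\beta/\gamma$ the function $\ln g$ is strictly concave in $a$ and tends to $-\infty$ at both ends. So there are exactly two static universes, a saddle and a center, both nondegenerate. The total $w$ tends to $0$ at both ends, and (C1)--(C3) hold. All these models therefore share the unique stable portrait with two static universes, which is absent from the list in \cite{SH}.

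\section{Conclusions}

We have characterized the FRW models whose phase portrait is insensitive to a small error in the equation of state, without any assumption on the late behavior of $w(a)$. The value $w=-1/3$ must be crossed uniformly transversally and must stay away from the Maxwell values. The value $w=-1$ must be neither the upper nor the lower mean of $w$. The stable portraits are classified by their codes and fates, and all codes occur.

The conclusions differ from those of \cite{SH,Zoo,SK} because we perturb only within the class of cosmological models. Such perturbations keep the first integral, so they do not destroy a center. They can move $w$ off $-1$ for all future times, so they do destroy the de Sitter attractor. The big rip is stable whenever $\bar w_{+}<-1$ and (C1), (C2) hold. Stability is typical when $w$ settles down, but for persistently oscillating dark energy it can fail on an open set of models.

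The results concern homogeneous and isotropic universes with positive total energy density. We have extended the equivalence to the boundary of the Poincar\'e half-disc only for finitely many static universes and convergent $H$, a class which contains the three portraits of \cite{SH}. In the remaining cases the behavior at infinity is recorded by the fate, and a homeomorphism of the closed half-disc may distinguish more.

\end{document}
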